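\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\W}{\mathbb W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\mm}{\mathsf m}
\newcommand{\M}{\mathcal M}
\newcommand{\Dc}{\mathfrak D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sD}{\mathsf D}
\newcommand{\sI}{\mathsf I}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{A short proof of leafwise thermalization near vacuum\\ for the Landau equation with very soft and Coulomb potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
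\begin{document}
\maketitle

\begin{abstract}
X.~Li recently proved that small, spatially Gaussian, velocity-analytic data for the Landau equation with $\gamma\in[-3,-2]$ generate global solutions which thermalize along every ray $x=t\xi$. We give a much shorter proof, for a slightly larger class of data. Analyticity is handled by solving the equation at complex velocities with finitely many derivatives. The initial layer then reduces to one Sobolev energy estimate. After it, the solution is obtained for all times by a single contraction around the homogeneous Landau flow. We also recover Li's scattering theorem with its sharp $L^1$ rate, and we improve the stretched exponential in the relaxation rate to $\exp(-cs^{2/|\gamma|})$, where $s$ is the collision clock of the ray.
\end{abstract}

\section{Introduction}

\subsection{The Landau equation near vacuum}

We consider the Cauchy problem on $\R^3_x\times\R^3_v$
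\begin{equation}\label{eq:landau}
\partial_tf+v\cdot\nabla_xf=Q(f,f),\qquad f(0)=f_0\ge0,
\end{equation}
where the collision operator, acting in $v$, is
\[
Q(F,G)=\nabla\cdot\big((a*F)\nabla G-(b*F)G\big)=(a*F):\nabla^2G-(c*F)G .
\]
Here $a(w)=|w|^\gamma(|w|^2I-w\otimes w)$ and $b=\nabla\cdot a=-2|w|^\gamma w$. The kernel $c=\nabla\cdot b$ equals $-2(\gamma+3)|w|^\gamma$ if $\gamma>-3$ and $-8\pi\delta_0$ if $\gamma=-3$.

The study of small localized solutions began with Illner and Shinbrot \cite{IS} for the Boltzmann equation. For \eqref{eq:landau}, Luk \cite{Luk} and Chaturvedi \cite{Ch} showed that they stay close to free transport when $\gamma>-2$. At $\gamma=-3$, Chaturvedi and Luk \cite{CL} found that collisions cannot be neglected even in the linearization at a traveling Maxwellian. The nonlinear problem for $\gamma\in[-3,-2]$ was solved by Li \cite{Li}, whose proof is the only one we know. We fix $\gamma$ in this range.

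\subsection{Leaves and the collision clock}

Following \cite{Li}, define the \emph{profile} $g$ and the \emph{leaves} $H$ by
\[
g(t,y,v)=f(t,y+tv,v),\qquad H(t,\xi,z)=g(t,z,\xi-z/t)=f(t,t\xi,\xi-z/t).
\]
The substitution $z=t(\xi-v)$ multiplies $Q$ by $t^{-3}\cdot t^{-\gamma-2}\cdot t^2$. So \eqref{eq:landau} is equivalent, for $t>0$, to
\begin{equation}\label{eq:leaf}
\partial_tH=t^{-2}z\cdot\nabla_\xi H+\kappa(t)Q(H,H),\qquad\kappa(t)=t^{-3-\gamma},
\end{equation}
with $Q$ acting in $z$. Starting from a large time $T_0$, the transport acts for a total time $1/T_0$, whereas the \emph{collision clock} $\tau(t)=\int_{T_0}^t\kappa$ is unbounded.

\subsection{Main result}

\begin{theo}[Informal version of Theorems~\ref{thm:main} and~\ref{thm:rate}]
Let $f_0$ be small, of Gaussian type in $x$, and analytic with decay $\jap v^{-p}$ in $v$. Then \eqref{eq:landau} has a global classical nonnegative solution with a profile analytic in $v$. Each leaf approaches a Maxwellian as its own clock runs, and this is not uniform in $\xi$. The leaf parameters stay close to a compressible Euler flow and converge at the rate $1/t$. The profile converges in $L^1$, at an explicit rate, to a limit that is Maxwellian in $y$.
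\end{theo}

\subsection{Strategy of the proof}

\emph{Complex velocities.} A translation of $g$ in $v$ is a Galilean boost, so the equation makes sense on each slice $\im v=\eta$. We estimate a fixed number of derivatives on these slices, and we never sum a Taylor series of energies. On $[0,T_0]$ it suffices that the complex diffusion matrix stay in a sector, and this follows from $|g/f_0-1|\le\frac14$.

\emph{One background for all times.} Linearized around a homogeneous trajectory, and with its five neutral modes removed, the homogeneous equation has maximal $L^2$ regularity on the whole half-line. By the implicit function theorem the flow is therefore holomorphic in its data and its speed, uniformly in time. We perturb around it on $[T_0,\infty)$, without distinguishing relaxed from unrelaxed leaves.

\emph{Two estimates in two weights.} The term $z\cdot\nabla_\xi$ loses both a derivative and a weight. In a strong Gaussian weight we integrate it by parts. This loses nothing, but leaves a lower-order collision term. We bound that term by maximal regularity in a weaker weight, with the transport as a source. The second estimate loses one derivative only, which the Cauchy--Kovalevskaya method absorbs.

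These three steps replace the adapted boxes, the fibered comparison, the nonlocal energies, the analytic hierarchies and the bootstrap across a moving front of \cite{Li}.

\subsection{Further comments and related work}

The theorem is Li's. From \cite{Li} we also take the leaf variables, the unknown $g/f_0$ with its null structure, the subtraction of the local Maxwellian, and the use of slowly decreasing Gaussian weights in uniformly local norms. No lemma of \cite{Li} is used. We do not treat the companion result \cite[Thm.~2.2]{Li} on data given at a positive time, and analyticity in $v$ remains a hypothesis.

The other ideas have the following sources. The dissipation norms are those of \cite{Guo,CM}. The splitting in Lemma~\ref{lem:stable} is in the manner of \cite{Caf80,GMM,CM}, and estimates in two Gaussian weights are also coupled in \cite{CL}. Proposition~\ref{prop:relax} is a version of the entropy method of \cite{DV,TV,CDH}. Hydrodynamic limits for analytic data go back to Nishida \cite{Ni}, and the weighted Cauchy--Kovalevskaya norm to Asano \cite{As} and Caflisch \cite{Caf90}. Obtaining regularity from a parameter in the implicit function theorem is Angenent's device \cite{An}. Propagating analyticity by complex translations is classical.

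\subsection{Structure of the paper}

The statements and the quoted results are in Section~\ref{sec:set}. Sections~\ref{sec:Q} and~\ref{sec:hom} concern the variable $z$ alone. We solve the equation on $[T_0,\infty)$ in Section~\ref{sec:late} and on $[0,T_0]$ in Section~\ref{sec:layer}. Section~\ref{sec:proofs} draws the conclusions.

\section{Setting, data class and main results}\label{sec:set}

\subsection{Notation}

Let $\jap z=(1+|z|^2)^{1/2}$ and $\Sp_r=\{\zeta\in\C^3:|\im\zeta|<r\}$. Functions may be complex, and the dot product is bilinear. Put $\mm[u]=\int(1,z,|z|^2)u\dd z$. Let $\M(m)=\rho(2\pi\theta)^{-3/2}e^{-(z-y_0)\cdot(z-y_0)/(2\theta)}$ be the Maxwellian with moments $m$; it is holomorphic in $m$. We write
\[
M_F=\M(\mm[F]),\qquad P_Fu=\M'(\mm[F])\,\mm[u],\qquad B(u,v)=Q(u,v)+Q(v,u).
\]
Then $Q(\M(m),\M(m))=0$, $\mm[B(u,v)]=0$ and $\mm[P_Fu]=\mm[u]$.

Put $|e|_z^2=|e|^2+|z\times e|^2$ for $e\in\C^3$. Let $Y$ and $Z$ be the spaces with norms
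\[
\|U\|_Y^2=\int\jap z^\gamma\big(|\nabla U|_z^2+\jap z^2|U|^2\big)\dd z,\qquad\|u\|_Z=\|\jap z^7u\|_{L^2},
\]
and let $Y^*$ be the dual of $Y$. For $\sigma\ge0$ put
\[
X_\sigma=e^{-\sigma|z|^2}L^2,\qquad Y_\sigma=e^{-\sigma|z|^2}Y,\qquad Y^*_\sigma=e^{-\sigma|z|^2}Y^*,\qquad\langle u,v\rangle_\sigma=\int u\bar v\,e^{2\sigma|z|^2}\dd z .
\]
All three scales decrease as $\sigma$ grows.

\subsection{The data class}

\begin{defin}\label{def:data}
Fix $\beta,\Lambda,A>0$ and $p>3$. The class $\Dc$ consists of the functions $f_0=\eps\rho_0(v)F_0(x,v)$, with $0<\eps\le1$ and $\int F_0(x,v)\dd x=1$, such that:
\begin{enumerate}[label=(D\arabic*)]
\item $\rho_0$ is positive on $\R^3$, holomorphic on $\Sp_\Lambda$, and $A^{-1}\le\jap{\re v}^p|\rho_0(v)|\le A$ there;
\item $F_0=e^{-\beta|x|^2-\Psi(x,v)}$, where $\Psi\in C^{12}(\R^3\times\Sp_\Lambda)$ is holomorphic in $v$ and real for real $v$, and where $\Psi(0,v)$ and the derivatives of $\Psi$ of orders $1$ to $12$ are bounded by $A$.
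\end{enumerate}
\end{defin}

This contains the class of \cite[Def.~2.1]{Li}, where (D1) is among the assumptions and $\Psi=\Phi_1(x)+\Phi_{\rm v}(x,v)-\log c_0(v)$. There $\nabla\Phi_1$ and $\Phi_{\rm v}$ are bounded and holomorphic on tubes, and $|\im\Phi_{\rm v}|\le1$ for real $x$. If we normalize $\Phi_1(0)=0$, then $1/c_0=\int e^{-\beta|x|^2-\Phi_1-\Phi_{\rm v}}\dd x$ is bounded and has real part bounded below. The Cauchy estimates give (D2) on a smaller tube.

By the Cauchy estimates again, $\nabla\log\rho_0$ and each of its derivatives are bounded on $\Sp_{\Lambda/2}$. Unless we say otherwise, constants depend only on $\gamma,\beta,\Lambda,A,p$, and not on $\eps$ or $T_0$.

\subsection{Results from the literature}

\begin{enumerate}[label=(E\arabic*)]
\item \cite[Thms.~1.2, 2.1, 2.3]{GS} Let $F\ge0$ be continuous, nonzero and bounded by a Gaussian. Then $\partial_s\Phi=Q(\Phi,\Phi)$, $\Phi(0)=F$, has a global solution $\Phi^F$, continuous up to $s=0$ and bounded by a Gaussian on every bounded time interval. For $s>0$ it is smooth and positive, with rapidly decaying derivatives. It conserves $\mm$ and satisfies the entropy identity. Its Fisher information $i(\Phi)=\int|\nabla\Phi|^2/\Phi$ is finite and nonincreasing for $s>0$.
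\item \cite[Lemma~8]{CDH} For $-4<\gamma\le-2$ and every $l$, such a solution satisfies $\int\jap z^l\Phi^F(s)\dd z\le C_{l,F}(1+s)$.
\item \cite{Guo}, \cite[Thm.~1.2 and \S1.7]{MS} For a real Maxwellian $M$, the operator $LU=-M^{-1/2}B(M,M^{1/2}U)$ is symmetric in $L^2$, and $\langle LU,U\rangle_{L^2}\simeq\|U-\Pi U\|_Y^2$. Here $\Pi$ is the orthogonal projection onto $\mathrm{span}\{1,z_j,|z|^2\}M^{1/2}$.
\item Lions' theorem \cite[Ch.~XVIII]{DL}. Let $V\subset\mathcal H\subset V^*$ be a Gelfand triple. Let $\mathcal A(s):V\to V^*$ be measurable and uniformly bounded on a compact interval, with $\re\langle\mathcal Au,u\rangle\le-c\|u\|_V^2+C\|u\|_{\mathcal H}^2$. For data in $\mathcal H$ and $f\in L^2V^*+L^1\mathcal H$, the equation $u'=\mathcal Au+f$ has exactly one solution in $C\mathcal H\cap L^2V$, and the energy identity holds.
\end{enumerate}
We also use the Bakry--\'Emery logarithmic Sobolev inequality \cite[Cor.~5.7.2]{BGL}, Pinsker's inequality, the holomorphic implicit function theorem and the classical Cauchy--Kovalevskaya theorem.

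\subsection{The main theorems}

Let $(\rho,y_0,\theta)(t,\xi)$ be the mass, mean and temperature of $H(t,\xi,\cdot)$, and put
\[
\ell=\log\rho,\qquad\vartheta=\log\theta,\qquad\varpi'=(\nabla_\xi\ell,y_0,\vartheta),\qquad\Delta_\xi(t)=\rho^{-1}(H-M_H)(t,\xi,\cdot).
\]
The \emph{leaf Euler system} of \cite{Li} is
\begin{equation}\label{eq:euler}
t^2\partial_t\ell=\nabla\cdot y_0+y_0\cdot\nabla\ell,\quad t^2\partial_ty_0=(y_0\cdot\nabla)y_0+e^\vartheta\nabla(\ell+\vartheta),\quad t^2\partial_t\vartheta=y_0\cdot\nabla\vartheta+\tfrac23\nabla\cdot y_0 .
\end{equation}
Let $\lambda(\xi)$ and $\lambda_{\rm ref}(\xi)$ be the values of $\text{mass}\times\text{temperature}^{\gamma/2}$ for $f_0(\cdot,\xi)$ and for $g(T_0,\cdot,\xi)$. The clock of the leaf $\xi$ is $s_\xi(t)=\lambda_{\rm ref}(\xi)\tau(t)$. Let $d_0(\xi)=\|F_0(\cdot,\xi)-M_{F_0(\cdot,\xi)}\|_{L^2}$, and let $d_1(\xi)$ be the $L^1$ distance from $F_0(\cdot,\xi)$ to the set of all Maxwellians. Put $d_j=\inf_\xi d_j(\xi)$.

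\begin{theo}[Main theorem]\label{thm:main}
There are $q,r,C,T_1>0$, and for each $T_0\ge T_1$ a number $\eps_0(T_0)>0$, such that the following holds for all $f_0\in\Dc$ with $\eps\le\eps_0(T_0)$.
\begin{enumerate}[label=(\roman*)]
\item Equation \eqref{eq:landau} has a global classical solution $f\ge0$. For all $t\ge0$ and $y\in\R^3$, the profile is holomorphic in $v\in\Sp_r$, and $|g|\le C\eps\jap{\re v}^{-p}e^{-q|y|^2}$ there.
\item We have $\frac12\le\lambda_{\rm ref}/\lambda\le2$ and $s_\xi(t)\to\infty$ as $t\to\infty$. For all $t\ge T_0$ and all $\xi$,
\[
\|\Delta_\xi(t)\|_{X_q}\le C(1+s_\xi(t))^{-1/2}.
\]
\item System \eqref{eq:euler}, with the leaf parameters at $T_0$ as data, has an analytic solution on $[T_0,\infty)\times\R^3$. The corresponding $\varpi'_*$ satisfies $\|\varpi'(t)-\varpi'_*(t)\|_{L^\infty}\le C/T_0$. Moreover $\|\varpi'(t)-\varpi'_\infty\|_{L^\infty}\le C/t$ for some $\varpi'_\infty$.
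\item For fixed $t$, $s_\xi(t)\to0$ as $|\xi|\to\infty$. So for any $S_*>0$, the time at which $s_\xi$ reaches $S_*$ tends to infinity with $|\xi|$. If $d_0>0$ and $T_0\ge C/d_0$, then at every $t\ge T_0$ some leaf has $\|\Delta_\xi(t)\|_{L^2}\ge d_0/2$. If all $F_0(\cdot,\xi)$ are Maxwellians, then $\sup_\xi\|\Delta_\xi(T_0)\|_{X_q}\le C/T_0$.
\end{enumerate}
\end{theo}

This implies \cite[Thm.~2.1]{Li}, with any prescribed values of the small constants $\delta_1,\delta_s$ that appear there: take $S_*=\delta_1^{-2}$ and $T_0\ge C/\delta_s$. The weight used there lies between $1$ and $Ce^{2q|z|^2}$ when its exponent $q_0$ is small, because $y_0$, $\theta$ and $1/\theta$ are bounded.

\begin{theo}[Rates and scattering]\label{thm:rate}
In Theorem~\ref{thm:main} we also have the following, for $t\ge T_0$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma=-2$, then $\|\Delta_\xi(t)\|_{X_q}\le Ce^{-cs_\xi}$. If $\gamma<-2$, $s_\xi\ge1$ and $\varrho=t^{1+\gamma}/\lambda_{\rm ref}(\xi)$, then
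\[
\|\Delta_\xi(t)\|_{X_q}\le C\exp\big(-cs_\xi^{2/|\gamma|}\big)+C\varrho\,\big(\log(e+1/\varrho)\big)^{(|\gamma|-2)/2}.
\]
\item The functions $\ell,y_0,\theta$ converge uniformly at the rate $1/t$. Let $g_{\rm sc}(\cdot,v)$ be the Maxwellian whose parameters are their limits at $\xi=v$. Then $\|g_{\rm sc}-f_0\|_{L^1}\ge\eps\int\rho_0(v)d_1(v)\dd v$, and
\[
\|g(t)-g_{\rm sc}\|_{L^1(\R^6)}\le C\eps\,(1+\eps\tau(t))^{-(p-3)/p}.
\]
If $d_1>0$ and $T_0\ge C/d_1$, the left side is at least $c\,d_1^{2-3/p}\eps\,(1+\eps\tau(t))^{-(p-3)/p}$.
\end{enumerate}
\end{theo}

These are the conclusions of \cite[Thms.~2.3--2.5]{Li}, where the two exponents in (i) are $2/(14+|\gamma|)$ and $(12+|\gamma|)/2$.

\section{The collision operator in Gaussian weights}\label{sec:Q}

Let $K$ be the set of probability densities $e^{-\beta|z|^2-\Psi(z)}$ with $|\Psi(0)|\le A$ and $\operatorname{Lip}\Psi\le2A$. It contains $F_0(\cdot,\xi)$ for all real $\xi$. Put $E=\sup_K\int|z|^2F$, and fix $q>0$ with
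\[
4q\le\min\{1,\ \beta/2,\ 1/(2E)\}.
\]
Then $K$ is compact in $X_{4q}$. The temperatures on $K$ are at most $E/3$, so $e^{4q|z|^2}M_F^{1/2}$ is a Schwartz function for $F\in K$.

Since $-3\le\gamma\le-2$, we have
\begin{equation}\label{eq:emb}
\|\jap z^{-2}U\|_{H^1}\le C\|U\|_Y,\qquad\|u\|_{Y_\sigma}\le C\big(\|u\|_{X_\sigma}+\|\nabla u\|_{X_\sigma}\big)\quad(\sigma\le4q).
\end{equation}
For $\sigma\in[q,4q]$, both $X_\sigma$ and $Y_\sigma$ embed in $Z$. For every $\delta>0$ there is a ball $B_L$ with
\begin{equation}\label{eq:Zloc}
\|u\|_Z\le\delta\|u\|_{Y_\sigma}+C_\delta\|u\|_{L^2(B_L)} .
\end{equation}

\begin{lem}[Boundedness and G\aa rding inequality]\label{lem:Q}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $0\le\sigma\le4q$, $\|Q(F,u)\|_{Y^*_\sigma}\le C\|F\|_Z\|u\|_{Y_\sigma}$.
\item Let $\mathcal K\subset Z$ be a compact set of probability densities with $\int|z|^2F\le E$. There are $c,C,\delta>0$ such that, if $\operatorname{dist}_Z(F,\mathcal K)\le\delta$ and $|\omega-1|\le\delta$, then
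\[
\re\big(\omega\langle Q(F,u),u\rangle_\sigma\big)\le-c\|u\|^2_{Y_\sigma}+C\|u\|_Z^2\qquad(q\le\sigma\le4q).
\]
For $\sigma=0$ this holds with $\|u\|_{L^2}$ in place of $\|u\|_Z$. If such an $F$ is real, then $a*F\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1: upper bounds.} We have $a(w)e\cdot e'=|w|^\gamma(w\times e)\cdot(w\times e')$. Split the convolutions at $|z-w|=1$. In the far part use $|z-w|^\gamma\le C\jap z^\gamma\jap w^3$, $|(z-w)\times e|\le\jap w|e|_z$ and $\int\jap w^5|F|\le C\|F\|_Z$. In the near part use $\jap w\simeq\jap z$ and Young's inequality, noting that $|w|^{-1}\in L^2(B_1)$ and $|w|^{-2}\in L^{6/5}(B_1)$. This gives
\begin{equation}\label{eq:coef}
|(a*F)e\cdot e'|\le C\|F\|_Z\jap z^\gamma|e|_z|e'|_z,\qquad|b*F|\le C\|F\|_Z\jap z^{\gamma+1}+\jap z^{-7}n_1,
\end{equation}
with $\|n_1\|_{L^3}\le C\|F\|_Z$. For $U=e^{\sigma|z|^2}u$ and $V=e^{\sigma|z|^2}v$,
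\begin{equation}\label{eq:form}
\langle Q(F,u),v\rangle_\sigma=-\int\big((a*F)(\nabla U-2\sigma zU)-(b*F)U\big)\cdot(\nabla\bar V+2\sigma z\bar V).
\end{equation}
Since $|z|_z=|z|$, part (i) follows from \eqref{eq:coef}. For the term with $n_1$ we use $\|\jap z^{-2}U\|_{L^6}\le C\|U\|_Y$.

\emph{Step 2: ellipticity.} By (i) and \eqref{eq:coef}, it is enough to prove (ii) for $\omega=1$ and $F\in\mathcal K$, together with the following lower bound. Since $|z-w|\le2\jap z\jap w$,
\[
(a*F)e\cdot\bar e\ge c\jap z^\gamma\int\jap w^\gamma F(w)\,|z\times e-w\times e|^2\dd w\ge c'\jap z^\gamma|e|_z^2 .
\]
The last step holds because the form $(e',e)\mapsto\int\jap w^\gamma F|e'-w\times e|^2$ is positive definite and depends continuously on $F\in\mathcal K$.

\emph{Step 3: the zero-order term.} By \eqref{eq:form}, $\re\langle Q(F,u),u\rangle_\sigma=-\int(a*F)\nabla U\cdot\nabla\bar U+\int\Gamma|U|^2$, where
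\[
\Gamma=4\sigma^2(a*F)z\cdot z+2\sigma(b*F)\cdot z-\tfrac12c*F .
\]
We have $a(z-w)z\cdot z=a(z-w)w\cdot w$ and $b(z-w)\cdot z=-2|z-w|^{\gamma+2}+b(z-w)\cdot w$. Hence
\[
\Gamma\le4\sigma\int\Big((\sigma|w|^2-1)|z-w|^{\gamma+2}+|w||z-w|^{\gamma+1}\Big)F\dd w+\tfrac12|c|*F .
\]
For $|z-w|\ge1$, the mean value theorem gives $\big||z-w|^{\gamma+2}-\jap z^{\gamma+2}\big|\le C\jap z^{\gamma+1}\jap w^3$. On $|z-w|<1$ all the kernels are finite measures. Since $\sigma E\le\frac12$, we obtain
\[
\Gamma\le-2\sigma\jap z^{\gamma+2}+C\jap z^{\gamma+1}+\jap z^{-4}n_2,\qquad\|n_2\|_{L^2}\le C .
\]
By interpolation and \eqref{eq:emb}, $\int\jap z^{-4}n_2|U|^2\le C\|\jap z^{-2}U\|_{L^4}^2\le\delta\|U\|_Y^2+C_\delta\int\jap z^{-4}|U|^2$ for any $\delta>0$. For $\sigma\ge q$, the term $-2\sigma\jap z^{\gamma+2}$ dominates $\jap z^{\gamma+1}$ and $\jap z^{-4}$ outside a ball. For $\sigma=0$, all three weights are bounded. With Step~2 this proves (ii).
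\end{proof}

\section{Homogeneous trajectories}\label{sec:hom}

Put $\W_\sigma(I)=C_b(I;X_\sigma)\cap L^2(I;Y_\sigma)$ and $\W_\sigma=\W_\sigma([0,\infty))$.

\subsection{Relaxation}

\begin{prop}\label{prop:relax}
Let $F\in K$ and $R^F=\Phi^F-M_F$. Then $R^F\in\W_{4q}$, and $\|R^F(s)\|_Z\to0$ as $s\to\infty$.
\end{prop}

\begin{proof}
Constants may depend on $F$ here. In Steps~1 and~2 we take $s\ge1$, and we translate and dilate so that $M=M_F$ is the standard Gaussian. By (E1) and Sobolev's inequality, $i(\Phi)$ and $\|\Phi\|_{L^3}$ are bounded. By (E2) and H\"older's inequality, $\mu_l:=\int\jap z^l\Phi\le C_{l,\delta}s^\delta$ for all $l,\delta>0$.

\emph{Step 1: the entropy dissipation.} Let $V=\nabla\log\Phi+z$ and $\Omega=(z-w)\times(V(z)-V(w))$. The relative entropy $\mathcal H=\int\Phi\log(\Phi/M)$ satisfies
\[
-\mathcal H'=\mathcal D=\tfrac12\iint|z-w|^\gamma|\Omega|^2\Phi(z)\Phi(w)\dd z\dd w .
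\]
The matrix $\Sigma=\int V\otimes z\,\Phi=\int z\otimes z\,\Phi-I$ is symmetric and traceless. Also $\int z\Phi=0$, and $\int z\times(z\times V)\Phi=0$ by an integration by parts. Expanding $\Omega$, we find
\begin{equation}\label{eq:cross}
W(z):=\int w\times\Omega\;\Phi(w)\dd w=(2I-\Sigma)V(z)+\Sigma z .
\end{equation}
For a unit vector $e$ we have $1=(\int(z\cdot e)\,\partial_e\Phi)^2\le i(\Phi)\,(I+\Sigma)e\cdot e$. The eigenvalues of $2I-\Sigma$ are sums of two eigenvalues of $I+\Sigma$, so $J=(2I-\Sigma)^{-1}$ is positive and bounded. By Cauchy--Schwarz in $w$,
\[
\int\jap z^{-3}|W|^2\Phi\le C\mu_5\mathcal D .
\]
Multiply \eqref{eq:cross} by $\Phi J\Sigma z$ and integrate. The first term on the right gives $|\Sigma|^2$, and the second is nonnegative. Thus $|\Sigma|\le C\int|W||z|\Phi\le C\mu_5\mathcal D^{1/2}$. Returning to \eqref{eq:cross}, we get
\begin{equation}\label{eq:eed}
\int\jap z^{-3}|V|^2\Phi\le C\mu_5^2\,\mathcal D .
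\end{equation}

\emph{Step 2: decay.} Let $k=\int\jap z^{-3}\Phi\big/\int\jap z^{-3}M$, which is bounded above and below. Put $\Theta=\Phi\log(\Phi/(kM))-\Phi+kM\ge0$. The Hessian of $-\log(M\jap z^{-3})$ is at least $\frac58I$. So the logarithmic Sobolev inequality and \eqref{eq:eed} give $\int\jap z^{-3}\Theta\le C\mu_5^2\mathcal D$.

Next, $\int\Theta=\mathcal H-\log k-1+k\ge\mathcal H$. Also $\Theta\le C(\Phi^{3/2}+\jap z^2\Phi+M)$, so $\int\jap z^l\Theta\le C_ls$ for all $l$. H\"older's inequality with $l=3/\delta$ yields
\[
\mathcal H^{1+\delta}\le\Big(\int\jap z^{-3}\Theta\Big)\Big(\int\jap z^{l}\Theta\Big)^\delta\le-C_\delta s^{3\delta}\mathcal H' .
\]
Since $\delta$ is arbitrary, $\mathcal H$ decays faster than any power of $s$. By Pinsker's inequality, so does $\|R\|_{L^1}$. The same then holds for $\|R\|_Z$, because $\|R\|_Z^2\le\|R\|_{L^1}^{1/4}\|\jap z^{56}R\|_{L^1}^{1/4}\|R\|_{L^3}^{3/2}$.

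\emph{Step 3: the Gaussian weight.} We return to the original variables. The orbit of $\Phi$ has compact closure in $Z$, so Lemma~\ref{lem:Q}(ii) applies along it. By (E4), the linear problem $\partial_su=Q(\Phi,u)$, $u(0)=F$, has a solution in $\W_{4q}([0,S])$ for each $S$. It equals $\Phi$, by the case $\sigma=0$ of that lemma and Gronwall's inequality. Finally $\partial_sR=Q(\Phi,R)+Q(R,M_F)$, so
\[
\frac{\mathrm d}{\mathrm ds}\|R\|^2_{X_{4q}}+c\|R\|^2_{Y_{4q}}\le C\|R\|_Z^2 .
\]
The right side is integrable by Step~2.
\end{proof}

\subsection{Linear stability}

We call a family of operators $\mathcal A(s)$ \emph{$\sigma$-stable} on an interval $I$ if, on $I$ and on each of its initial subintervals, the equation $\partial_su=\mathcal Au+f+w$ with initial value $u_0$ has exactly one solution in $\W_\sigma$, and
\begin{equation}\label{eq:stable}
\|u\|_{\W_\sigma}\le C\big(\|u_0\|_{X_\sigma}+\|f\|_{L^2Y^*_\sigma}+\|w\|_{L^1X_\sigma}\big).
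\end{equation}
Stability on two consecutive intervals implies stability on their union. By a Neumann series, stability survives the addition of a family whose norm from $\W_\sigma$ to $L^2Y^*_\sigma$ is small in terms of $C$.

\begin{lem}\label{lem:stable}
Let $F\in K$ and $\sigma\in\{q,4q\}$. Then $B(M_F,\cdot)-P_F$ and $B(\Phi^F,\cdot)-P_F$ are $\sigma$-stable on $[0,\infty)$. For the first operator the constant is uniform in $F\in K$.
\end{lem}

\begin{proof}
\emph{Step 1: the Maxwellian.} Write $M=M_F$ and $\mathcal A=B(M,\cdot)-P_F$. By Lemma~\ref{lem:Q} and \eqref{eq:Zloc}, there is a multiple $\chi$ of the indicator of a ball such that $\re\langle(\mathcal A-\chi)u,u\rangle_\sigma\le-c\|u\|^2_{Y_\sigma}$. So the solution $u_1$ of the problem for $\mathcal A-\chi$ satisfies \eqref{eq:stable}.

It remains to solve $\partial_su_2=\mathcal Au_2+\chi u_1$ with $u_2(0)=0$. The unknown $U=M^{-1/2}u_2$ must satisfy
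\[
\partial_sU=-(L+\Pi)U+M^{-1/2}\chi u_1 .
\]
By (E3), $\langle(L+\Pi)U,U\rangle\simeq\|U\|_Y^2$. So (E4) gives a solution with $\|U\|_{\W_0}\le C\|u_1\|_{L^2Y_\sigma}$, and $\|u_2\|_{\W_\sigma}\le C\|U\|_{\W_0}$ by the choice of $q$. Take $u=u_1+u_2$. Uniqueness follows from (E4). The constant is locally uniform in $F$ by perturbation, hence uniform on $K$.

\emph{Step 2: the trajectory.} On $[S,\infty)$, Lemma~\ref{lem:Q}(i) bounds the norm of the perturbation $B(R^F,\cdot)$ by $C(\|R^F\|_{L^\infty(S,\infty;Z)}+\|R^F\|_{L^2(S,\infty;Y_\sigma)})$. This is small for large $S$. On each subinterval $I$ of $[0,S]$, the family $Q(\Phi^F,\cdot)-P_F$ is stable with a fixed constant, by (E4). The remaining term $Q(\cdot,\Phi^F)$ has norm at most $C\|\Phi^F\|_{L^2(I;Y_\sigma)}$, which is small when $I$ is short.
\end{proof}

\subsection{The complex flow}

\begin{prop}\label{prop:flow}
There is $\delta>0$ such that, for $(\omega,F)$ in $\mathcal O=\{|\omega-1|<\delta,\ \operatorname{dist}_{X_{4q}}(F,K)<\delta\}$, the problem
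\[
\partial_s\Phi=\omega Q(\Phi,\Phi),\qquad\Phi(0)=F,
\]
has a solution $\Phi=M_F+R$, where $(\omega,F)\mapsto R\in\W_{4q}$ is bounded and holomorphic. It is the only solution in $\W_q([0,S])$, for any $S$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\omega(B(\Phi,\cdot)-P_F)$ is $q$-stable on $[0,\infty)$, uniformly on $\mathcal O$;
\item the inequality of Lemma~\ref{lem:Q}(ii) holds for $\omega Q(\Phi(s),\cdot)$, uniformly in $s$ and on $\mathcal O$;
\item $\|R^F(s)\|_Z\to0$ uniformly in $F\in K$, and $\{\Phi^F(s):F\in K,\ s\ge0\}$ has compact closure in $Z$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $F^\circ\in K$ and put $\mathcal A=B(\Phi^{F^\circ},\cdot)-P_{F^\circ}$. Let $\mathcal G(u_0,f)\in\W_{4q}$ solve $\partial_su=\mathcal Au+f$, $u(0)=u_0$. Consider the equation
\[
R=\mathcal G\Big(F-M_F,\ \omega\big[B(M_F,R)+Q(R,R)-P_FR\big]-\mathcal AR\Big).
\]
By Lemmas~\ref{lem:Q}(i) and~\ref{lem:stable}, the right side is holomorphic in $(\omega,F,R)\in\C\times X_{4q}\times\W_{4q}$. The point $(1,F^\circ,R^{F^\circ})$ is a solution, and there the derivative of the right side in $R$ vanishes. The implicit function theorem gives a holomorphic solution $R$ near $(1,F^\circ)$. Its moments satisfy $\partial_s\mm[R]=-\omega\,\mm[R]$ and vanish initially. So $P_FR=0$, and $\Phi=M_F+R$ solves the problem.

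On a small neighborhood of $(1,F^\circ)$, (i) follows from Lemma~\ref{lem:stable} by perturbation, and (ii) from Lemma~\ref{lem:Q}(ii). If $\tilde\Phi$ is another solution, then $d=\Phi-\tilde\Phi$ solves $\partial_sd=\omega Q(\Phi,d)+\omega Q(d,\tilde\Phi)$. By (ii),
\[
\frac{\mathrm d}{\mathrm ds}\|d\|_{X_q}^2\le C\big(1+\|\tilde\Phi\|_{Y_q}^2\big)\|d\|^2_{X_q},
\]
so $d=0$. Hence the local solutions agree where they overlap, and finitely many of the neighborhoods cover $\mathcal O$ if $\delta$ is small. Part (iii) holds because $F\mapsto R^F$ is continuous from the compact set $K$ into $C_0([0,\infty);Z)$.
\end{proof}

\section{The solution after the time $T_0$}\label{sec:late}

For complex $\xi=\zeta$ put $\phi=H/(\eps\rho_0(\zeta))$ and $\nu(t,\zeta)=\eps\rho_0(\zeta)\kappa(t)$. Then \eqref{eq:leaf} reads
\begin{equation}\label{eq:phi}
\partial_t\phi=t^{-2}z\cdot\nabla_h\phi+\nu\,Q(\phi,\phi)
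\end{equation}
with $h=0$, where $\nabla_0u=\rho_0^{-1}\nabla_\zeta(\rho_0u)$. For $0<h\le1$ we define $\nabla_h$ by replacing each $\partial_{\zeta_j}$ with the centered difference quotient of real step $h$. We shall solve \eqref{eq:phi} for $h>0$, with bounds independent of $h$. In this section $\partial^\alpha$ denotes derivatives in $(\zeta,z)$.

\subsection{The background}

Fix $r_0\le\Lambda/10$ so small that two conditions hold. First, $|\arg f_0|\le\pi/4$ on $\R^3\times\Sp_{4r_0}$. Second, for real $\xi$, $|\zeta-\xi|<5r_0$ and real $|y|\le r_0$, the pair $\big(\rho_0(\zeta)/\rho_0(\xi),\,F_0(\cdot+y,\zeta)\big)$ lies in the set $\mathcal O$ defined with $\delta/2$.

Let $\Phi(t,\zeta)$ be the solution of Proposition~\ref{prop:flow} for this pair with $y=0$, evaluated at $s=\eps\rho_0(\xi)\tau(t)$. It solves
\[
\partial_t\Phi=\nu\,Q(\Phi,\Phi),\qquad\Phi(T_0)=F_0(\cdot,\zeta).
\]
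By uniqueness it does not depend on $\xi$, so it is holomorphic on $\Sp_{5r_0}$. Write $m_0=\mm[F_0(\cdot,\zeta)]$ and $\Phi=\M(m_0)+R$. We claim that
\begin{equation}\label{eq:bg}
\sup_{t\ge T_0}\|\partial^\alpha R\|^2_{X_{4q}}+\int_{T_0}^\infty|\nu|\,\|\partial^\alpha R\|^2_{Y_{4q}}\dd t\le C\qquad(|\alpha|\le6,\ \zeta\in\Sp_{3r_0}).
\end{equation}
Indeed, by uniqueness the flow commutes with translations in $z$. The map $y\mapsto F_0(\cdot+y,\zeta)$ is of class $C^6$ with values in $X_{4q}$, and the flow is holomorphic. So $y\mapsto R(\cdot+y)$ is of class $C^6$ with values in $\W_{4q}$, with uniform bounds. The derivatives in $\zeta$ are then bounded by the Cauchy estimates.

By \eqref{eq:emb}, $\partial^\alpha\Phi$ is bounded in $Y_{4q}$ for $|\alpha|\le5$. Put $\mathcal L=B(\Phi,\cdot)-P_{F_0(\cdot,\zeta)}$. Lemma~\ref{lem:Q}(i) and Proposition~\ref{prop:flow}(ii) give
\begin{equation}\label{eq:gard}
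\re\big(\nu\langle\mathcal Lu,u\rangle_\sigma\big)\le|\nu|\big(-c\|u\|^2_{Y_\sigma}+C\|u\|_Z^2\big)\qquad(q\le\sigma\le4q).
\end{equation}

\begin{prop}\label{prop:late}
Let $\phi_{\rm in}$ be holomorphic in $\zeta\in\Sp_{3r_0}$ and real for real $\zeta$, with
\begin{equation}\label{eq:in}
\sum_{|\alpha|\le5}\|\partial_z^\alpha(\phi_{\rm in}-F_0)(\cdot,\zeta)\|_{X_{3q}}\le A'/T_0 .
\end{equation}
If $T_0$ is large in terms of $A'$, then \eqref{eq:phi} with $h=0$ has a classical solution on $[T_0,\infty)$ with $\phi(T_0)=\phi_{\rm in}$. It is holomorphic on $\Sp_{r_0/2}$ and real for real $\zeta$, and
\begin{equation}\label{eq:close}
\sum_{|\alpha|\le4}\|\partial_z^\alpha(\phi-\Phi)(t,\zeta)\|_{X_{2q}}\le C(A')/T_0\qquad(t\ge T_0,\ \zeta\in\Sp_{r_0/2}).
\end{equation}
\end{prop}

The rest of this section is the proof.

\subsection{The norms}

The radius and the Gaussian exponent decrease in time:
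\[
r(t)=r_0(1+T_0/t),\qquad\sigma(t)=q(2+T_0/t).
\]
We work with functions $u(t,\zeta,z)$ such that $\zeta\mapsto u|_{[T_0,T]}$ is holomorphic on $\Sp_{r(T)}$ for each $T$. For a real unit ball $\mathcal B=\zeta_0+B_1$, put
\[
|u(t)|^2_{k,X}=\sum_{|\alpha|\le k}\int_{\mathcal B}\|\partial^\alpha u(t,\zeta)\|^2_{X_{\sigma(t)}}\dd\re\zeta,
\]
and define $|u(t)|_{k,Y}$ and $|u(t)|_{k,Y^*}$ likewise. Given $T\ge T_0$ and $\eta<r(T)$, take suprema over the balls with $|\im\zeta_0|\le\eta$ and set
\begin{align*}
\|u\|_{\sE,k}&=\sup_{\mathcal B}\sup_{T_0\le t\le T}|u|_{k,X},&\|u\|_{\sD,k}^2&=\sup_{\mathcal B}\int_{T_0}^T|\nu(t,\zeta_0)|\,|u|_{k,Y}^2\dd t,\\
\|w\|_{\sI,k}&=\sup_{\mathcal B}\int_{T_0}^Tt^{-2}|w|_{k,X}\dd t,&\|f\|_{\sD^*,k}^2&=\sup_{\mathcal B}\int_{T_0}^T|\nu(t,\zeta_0)|\,|f|_{k,Y^*}^2\dd t .
\end{align*}
For each of the four letters $\mathsf N$ we obtain a Banach space with the norm
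\[
\|u\|_{\mathsf N}=\sup_{T,\eta}\Big(\|u\|_{\mathsf N,4}+(r(T)-\eta)^{1/2}\|u\|_{\mathsf N,5}\Big).
\]
We use the same notation for functions with values in $\C^5$.

\emph{Products.} In a Leibniz term of order at most $5$, one factor has at most two derivatives. We bound that factor in $L^\infty(\mathcal B)$ by Sobolev's inequality, which costs two more. So at each time
\[
|uv|_k\le C\big(|u|_4|v|_k+|u|_k|v|_4\big)\qquad(k=4,5),
\]
for any bounded bilinear product that obeys the Leibniz rule. Hence such a product maps $\sE\times\mathsf N$ into $\mathsf N$, with the corresponding spaces in $z$. For example, $\|Q(u,v)\|_{\sD^*}\le C\|u\|_\sE\|v\|_\sD$.

\emph{Loss of one derivative.} We have, uniformly in $h$,
\begin{equation}\label{eq:CK}
\|\nabla_hu\|_\sI\le CT_0^{-1}\|u\|_\sE .
\end{equation}
To see this, put $d=r(t)-\eta$ and recall that a difference quotient is an average of real translates of the derivative. Thus $|\nabla_hu(t)|_{4,X}\le Cd^{-1/2}\|u\|_\sE$. The Cauchy estimate on circles of radius $d/2$ gives $|\nabla_hu(t)|_{5,X}\le Cd^{-3/2}\|u\|_\sE$. Since $t^{-2}\dd t=-\mathrm dd/(r_0T_0)$, integration in time yields \eqref{eq:CK}.

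\subsection{The linear estimate}

\begin{lem}\label{lem:lin}
Let $T_0$ be large and $0<h\le1$. The problem
\begin{equation}\label{eq:lin}
\partial_tu=t^{-2}z\cdot\nabla_hu+\nu(\mathcal Lu+f)+t^{-2}w,\qquad u(T_0)=u_{\rm in},
\end{equation}
has a unique solution in $\sE\cap\sD$. With $|u_{\rm in}|_k=\sup_{\mathcal B\subset\Sp_{2r_0}}|u(T_0)|_{k,X}$, and with $C$ independent of $h$,
\[
\|u\|_\sE+\|u\|_\sD\le C\big(|u_{\rm in}|_5+\|f\|_{\sD^*}+\|w\|_\sI\big).
\]
\end{lem}

\begin{proof}
Fix $T$ and $\eta<r(T)$. By the mean value property, the data are bounded pointwise in $\zeta$ on any tube smaller than $\Sp_{r(T)}$.

\emph{Step 1: existence for fixed $h$.} The equation for $U=e^{\sigma(t)|z|^2}u$ contains the damping term $-qT_0t^{-2}|z|^2U$. Replace $\nabla_hu$ by a given function $k\in L^2_tX_{\sigma(t)}$. For each $\zeta$, (E4) then applies with $V=\{U\in Y:\jap zU\in L^2\}$, by \eqref{eq:gard}, and the solution is holomorphic in $\zeta$. Two choices $k,k'$ give solutions with
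\[
\|(u-u')(t)\|^2_{X_{\sigma(t)}}\le C_T\int_{T_0}^t\|k-k'\|^2_{X_{\sigma(t')}}\dd t'.
\]
Since $\nabla_h$ is bounded in the supremum norm on a tube, Picard iteration gives a unique bounded holomorphic solution. The equations for the $z$-derivatives have the same form (see Step~4) and are solved in the same way. Their solutions are the derivatives of $u$, by uniqueness and a difference quotient argument with the exponent $\sigma(t)-q/2$.

\emph{Step 2: the weak weight.} Fix $\zeta$, and use the time $s=\eps\rho_0(\re\zeta)\tau(t)$. Apply Proposition~\ref{prop:flow}(i), treating the transport as a source in $L^1X_q$. We have $\|zk\|_{X_q}\le C\|k\|_{X_{\sigma(t)}}$ and $Y_q\subset Z$. Taking the $L^2$ norm over $\mathcal B$ and using Minkowski's inequality, we get
\begin{equation}\label{eq:weak}
\sup_{\mathcal B}\int_{T_0}^T\!\!\int_{\mathcal B}|\nu|\,\|u\|_Z^2\le C\mathcal S_0^2,\qquad\mathcal S_k:=|u_{\rm in}|_k+\|f\|_{\sD^*,k}+\|w\|_{\sI,k}+\|\nabla_hu\|_{\sI,k}.
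\end{equation}

\emph{Step 3: the strong weight.} Integrate the energy identity in $X_{\sigma(t)}$ over the slice $\zeta_0+\R^3$, against $\chi=e^{-|\zeta-\zeta_0|}$. Put $V=\rho_0U$ and $\tilde\chi=\chi|\rho_0|^{-2}$, whose logarithm is Lipschitz. A summation by parts gives
\[
\re\int\chi\,\langle z\cdot\nabla_hu,u\rangle_\sigma=\sum_j\re\iint z_j\,\frac{\tilde\chi(\zeta)-\tilde\chi(\zeta+he_j)}{2h}\,V(\zeta+he_j)\bar V(\zeta)\le C\iint\chi|z||U|^2 .
\]
The damping term absorbs this, up to $C\iint\chi|U|^2$. By \eqref{eq:gard},
\[
\frac{\mathrm d}{\mathrm dt}\int\chi\|u\|^2_{X_\sigma}+c\int\chi|\nu|\,\|u\|^2_{Y_\sigma}\le C\int\chi|\nu|\big(\|u\|_Z^2+\|f\|^2_{Y^*_\sigma}\big)+Ct^{-2}\int\chi\big(\|u\|_{X_\sigma}+\|w\|_{X_\sigma}\big)\|u\|_{X_\sigma}.
\]
Cover the slice by unit balls and use \eqref{eq:weak}. Gronwall's inequality gives the case $k=0$ of
\begin{equation}\label{eq:levelk}
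\|u\|_{\sE,k}+\|u\|_{\sD,k}\le C\mathcal S_k\qquad(0\le k\le5).
\end{equation}

\emph{Step 4: derivatives.} We argue by induction on $k$. For $|\alpha|=k$, apply $\rho_0^{-1}\partial^\alpha\rho_0$ to \eqref{eq:lin}; these operators define equivalent norms. The $\zeta$-derivatives commute with $z\cdot\nabla_h$, and the commutator of $\partial_{z_j}$ with it is the $j$-th component of $\nabla_h$. So the transport adds to $w$ a term bounded by $C\|\nabla_hu\|_{\sI,k-1}$.

The commutator with $\nu\mathcal L$ consists of terms $\nu B(\partial^{\alpha'}\Phi,\partial^{\alpha''}u)$ with $|\alpha''|<k$ and bounded coefficients, and of terms of finite rank. The latter also involve at most $k-1$ derivatives of $u$, after an integration by parts in the moments. By Lemma~\ref{lem:Q}(i), all these add to $f$ a term bounded by $C\|u\|_{\sD,k-1}$. This proves \eqref{eq:levelk}.

\emph{Step 5: absorption.} At fixed $h$, $\|\nabla_hu\|_{\sI,k}$ is at most $C/h$ times the integral of $t^{-2}\|u\|_{\sE,k}$ over $[T_0,T]$. So \eqref{eq:levelk} and Gronwall's inequality show that $\|u\|_\sE<\infty$. Now take the supremum over $(T,\eta)$ in \eqref{eq:levelk} for $k=4,5$. By \eqref{eq:CK}, the term $\|\nabla_hu\|_\sI$ is absorbed when $T_0$ is large.
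\end{proof}

\subsection{Proof of Proposition~\ref{prop:late}}

\emph{Step 1: the system.} We look for $\phi=\M(m_0+n)+R+u$, where $n$ takes values in $\C^5$. Put $N=\M(m_0+n)-\M(m_0)$. Since $Q$ vanishes on Maxwellians,
\[
Q(\phi,\phi)-Q(\Phi,\Phi)=B(\Phi,u)+f,\qquad f:=B(N,R+u)+Q(u,u).
\]
We require that $u$ solve \eqref{eq:lin} with this $f$ and with
\[
w:=z\cdot\nabla_h\big(\M(m_0+n)+R\big)-\M'(m_0+n)\,\mm[z\cdot\nabla_h\phi],
\]
and that
\begin{equation}\label{eq:n}
\partial_tn=t^{-2}\,\mm[z\cdot\nabla_h\phi].
\end{equation}
The initial values are $n_{\rm in}=\mm[\phi_{\rm in}]-m_0$ and $u_{\rm in}=\phi_{\rm in}-F_0-\M(m_0+n_{\rm in})+\M(m_0)$. Both have norm at most $C/T_0$, by \eqref{eq:in}. For a solution of this system we have $\partial_t\mm[u]=-\nu\,\mm[u]$ and $\mm[u_{\rm in}]=0$. Hence $\mm[u]=0$ and $\mathcal Lu=B(\Phi,u)$, and adding the equations shows that $\phi$ solves \eqref{eq:phi}.

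\emph{Step 2: the contraction.} Given $(n,u)$, compute $f$, $w$ and the right side of \eqref{eq:n}. Let $(\tilde n,\tilde u)$ solve \eqref{eq:n} and \eqref{eq:lin} with these sources. Write $\|u\|=\|u\|_\sE+\|u\|_\sD$.

Expand $\M(m_0+n)$ in powers of $n$. The coefficients and their derivatives of order at most $5$ grow at most geometrically, in $X_{4q}\cap Y_{4q}$. By the product rule, $N$ and $\M'(m_0+n)$ are therefore holomorphic functions of small $n\in\sE$, with values in the space $\sE$ built on $X_{4q}\cap Y_{4q}$, and $N=O(\|n\|_\sE)$.

Let $\|n\|_\sE$ and $\|u\|$ be small. Then \eqref{eq:bg} and the product rule give $\|f\|_{\sD^*}\le C(\|n\|_\sE+\|u\|^2)$. The functions $z_j(\M(m_0+n)+R)$ and $\mm[z_j\phi]$ are bounded in $\sE$. So \eqref{eq:CK} gives $\|w\|_\sI+\|\mm[z\cdot\nabla_h\phi]\|_\sI\le C/T_0$. By Lemma~\ref{lem:lin},
\begin{equation}\label{eq:map}
\|\tilde n\|_\sE\le C/T_0,\qquad\|\tilde u\|\le C\big(1/T_0+\|n\|_\sE+\|u\|^2\big).
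\end{equation}

Use the norm $\max\{\delta^{-2}\|n\|_\sE,\ \delta^{-1}\|u\|\}$, with $\delta$ small and then $T_0$ large. Our map is holomorphic, and it sends the unit ball into the ball of radius $\frac14$. By the Cauchy estimates it is a contraction of the ball of radius $\frac12$. At the fixed point, \eqref{eq:map} gives $\|n\|_\sE+\|u\|\le C/T_0$. The map preserves the symmetry $u(\bar\zeta)=\overline{u(\zeta)}$, so the solution $\phi_h$ is real for real $\zeta$.

\emph{Step 3: the limit $h\to0$.} Since $r(t)>r_0$, the mean value property gives \eqref{eq:close} for $\phi_h$, with $|\alpha|\le5$ and on $\Sp_{2r_0/3}$. By the equation, $\partial_t\phi_h$ is bounded in $e^{-q|z|^2}H^3$ on smaller tubes. By the theorems of Rellich and Arzel\`a--Ascoli, a subsequence converges in $e^{-q|z|^2}H^4$, locally uniformly in $(t,\zeta)$. Since $H^4(\R^3)\subset C^2$, the limit is a classical solution with $h=0$, and it satisfies \eqref{eq:close}.\qed

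\section{The initial layer}\label{sec:layer}

In this section constants may depend on $T_0$, and $\partial^\alpha$ denotes derivatives in $(y,v)$.

\begin{prop}\label{prop:layer}
For $\eps$ small in terms of $T_0$, \eqref{eq:landau} has a classical solution on $[0,T_0]$ with profile $g=f_0G$. Here $G$ is holomorphic in $v\in\Sp_{4r_0}$ and real for real $v$, and $|\partial^\alpha(G-1)|\le C(T_0)\eps$ for $|\alpha|\le5$.
\end{prop}

\begin{proof}
\emph{Step 1: the equation for $G$.} Let $D=\nabla_v-t\nabla_y$. A star denotes evaluation at $(y_*,v_*)=(y+tw,v-w)$. The profile equation is
\begin{equation}\label{eq:prof}
\partial_tg=\Big(\int a(w)g_*\dd w\Big):D^2g-\Big(\int c(w)g_*\dd w\Big)g .
\end{equation}
Write $f_0=\eps e^{-\beta|y|^2+\Xi}$, where the derivatives of $\Xi$ of orders $1$ to $12$ are bounded. Since $a(w)w=0$, we have $a(w)D\log f_0=a(w)\mathbf z$ with $\mathbf z=D\Xi+2\beta ty_*$. So $G$ must solve
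\[
\partial_tG=\mathcal N(G):=\mathbf A:D^2G+\mathbf B\cdot DG+\mathbf CG,\qquad G(0)=1,
\]
where
\[
\mathbf A=\int a\,(f_0G)_*\dd w,\qquad\mathbf B=2\int a\mathbf z\,(f_0G)_*\dd w,\qquad\mathbf C=\int\big[a:(\mathbf z\otimes\mathbf z+D^2\log f_0)-c\big](f_0G)_*\dd w .
\]

\emph{Step 2: the coefficients.} Let $\|G\|$ be the supremum of the $H^{10}$ norms of $G$ on the real six-dimensional unit balls contained in $\R^3\times\Sp_{4r_0}$. It controls six derivatives in $L^\infty$. We have
\[
|\partial^\alpha f_0|\le C\jap y^{|\alpha|}|f_0|,\qquad\jap y^k|f_0|\le C_k\eps\jap{\re v}^{-p},\qquad\sup_{v\in\R^3}\int(|a|+|c|)(w)\jap{v-w}^{-p}\dd w<\infty .
\]
Minkowski's inequality therefore gives $\|\mathbf A\|+\|\mathbf B\|+\|\mathbf C\|\le C\eps\|G\|$.

Suppose that $\|G-1\|\le\delta_0$, where $\delta_0$ is so small that $|G-1|\le\frac14$. Since $|\arg f_0|\le\pi/4$, we then have $\re(f_0G)\ge\frac14|f_0|$. Put $[e]^2=\int(a(w)e\cdot\bar e)\,|f_0|_*\dd w$. Then, for $e\in\C^3$,
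\begin{equation}\label{eq:sector}
\re(\mathbf Ae\cdot\bar e)\ge\tfrac14[e]^2,\qquad|\mathbf Ae|+|(\partial_j\mathbf A)e|+|\mathbf B\cdot e|\le C\int|a(w)e|\,\jap{y_*}|f_0|_*\dd w\le C\eps^{1/2}[e].
\end{equation}
The last step uses $|ae|^2\le|a|\,(ae\cdot\bar e)$ and the Cauchy--Schwarz inequality.

For $|\alpha|\le10$, the Leibniz rule gives $\partial^\alpha\mathcal N(G)=D\cdot(\mathbf AD\partial^\alpha G)+E_\alpha+E'_\alpha$, with
\[
E_\alpha=(\mathbf B-D\cdot\mathbf A)\cdot D\partial^\alpha G+\sum_j\alpha_j\,\partial_j\mathbf A:D^2\partial^{\alpha-e_j}G .
\]
By \eqref{eq:sector}, $|E_\alpha|\le C\eps^{1/2}\sum_{|\alpha'|\le10}[D\partial^{\alpha'}G]$. Each term of $E'_\alpha$ is the product of a derivative of a coefficient and a derivative of $G$. Both have order at most $10$, and one has order at most $6$. So $E'_\alpha$ has $L^2$ norm at most $C\eps$ on each unit ball.

\emph{Step 3: the energy estimate.} Let $J$ be the convolution in the real variables with an even mollifier of width $h\le1$. Consider
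\[
\partial_tG=J\mathcal N(JG),\qquad G(0)=1 .
\]
Picard iteration solves this among bounded continuous functions that are holomorphic in $v$. The solution is real for real $v$, it is smooth in $(y,v)$, and $\|G-1\|$ is continuous in $t$. It exists as long as it stays bounded.

Suppose that $\|G-1\|\le\delta_0$ up to some time. Then Step~2 applies to $JG$. On a slice $\im v=\eta$, let $\chi$ be any translate of $e^{-\jap{(y,\re v)}}$. Put $W_\alpha=\partial^\alpha(G-1)$ and
\[
\mathcal E=\sum_{|\alpha|\le10}\int\chi|W_\alpha|^2,\qquad\mathcal D=\sum_{|\alpha|\le10}\int\chi\,[DJW_\alpha]^2 .
\]
We have $J(\chi W_\alpha)=\chi\,(JW_\alpha+K_\alpha)$, where $K_\alpha$ is obtained from $W_\alpha$ by multiplying the kernel of $J$ by $\chi(X')/\chi(X)-1=O(h)$. Hence $\int\chi(|K_\alpha|^2+|\nabla K_\alpha|^2)\le C\mathcal E$, uniformly in $h$. Integrating by parts and using Step~2, we obtain
\[
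\tfrac12\mathcal E'=\sum_\alpha\re\int\chi\,\partial^\alpha\mathcal N(JG)\,\overline{(JW_\alpha+K_\alpha)}\le-\tfrac14\mathcal D+C\eps^{1/2}\mathcal D^{1/2}\mathcal E^{1/2}+C\eps\mathcal E^{1/2}\le C\eps\,(\mathcal E+\mathcal E^{1/2}).
\]
Thus $\|G-1\|\le C\eps$. For small $\eps$ this improves the assumed bound, so it holds on $[0,T_0]$, uniformly in $h$. Then $G$ is bounded in $C^6$ and $\partial_tG$ in $C^4$. By Arzel\`a--Ascoli, a subsequence converges to the required solution as $h\to0$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Existence and the leaf parameters}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Choose $\eps_0(T_0)$ so that Proposition~\ref{prop:layer} holds with $C(T_0)\eps\le1/T_0$. At the time $T_0$ the normalized leaf is
\[
\phi_{\rm in}(\zeta,z)=F_0(z,\zeta)\,e^{\Xi(z,\zeta-z/T_0)-\Xi(z,\zeta)}\,G(T_0,z,\zeta-z/T_0).
\]
The exponent and its $z$-derivatives of order at most $5$ are bounded by $C\jap z/T_0$. Since $3q<\beta$, \eqref{eq:in} holds with $A'$ independent of $T_0$. So for $T_0\ge T_1$, Proposition~\ref{prop:late} continues the solution by
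\[
g(t,y,v)=\eps\rho_0(v+y/t)\,\phi(t,v+y/t,y).
\]
Both pieces are classical up to $T_0$, where they agree, so together they form a classical solution. The bound in (i), with $r=r_0/2$, follows from \eqref{eq:bg}, \eqref{eq:close} and Sobolev's inequality.

For real $v$ and $t\le T_0$, we have $g>0$. For $t\ge T_0$ and real $\xi$, $\phi$ is within $C/T_0$ in $Z$ of the compact set of Proposition~\ref{prop:flow}(iii). So $a*\phi\ge0$, by Lemma~\ref{lem:Q}(ii). Thus $g$ is a bounded solution of the degenerate parabolic equation \eqref{eq:prof}, whose coefficients are bounded on bounded time intervals. Comparison with $-\delta e^{Ct}(1+|y|^2+|v|^2)$, with $\delta\to0$, gives $g\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Taking moments in \eqref{eq:phi} and using \eqref{eq:close}, we get on $\Sp_{r_0/3}$
\begin{equation}\label{eq:mom}
|\mm[\phi]-m_0|\le C/T_0,\qquad|\partial_t\mm[\phi]|\le Ct^{-2}.
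\end{equation}
Now $\ell-\log(\eps\rho_0)$, $y_0$ and $\vartheta$ are bounded holomorphic functions of $\mm[\phi]$. By the Cauchy estimates, $|\partial_t\varpi'|+|\partial_t\ell|\le Ct^{-2}$ on $\R^3$. This gives the limits at the rate $1/t$, and $|\varpi'(t)-\varpi'(T_0)|\le C/T_0$.

In the time variable $T_0^{-1}-t^{-1}$, system \eqref{eq:euler} is autonomous and analytic, and it is invariant under adding a constant to $\ell$. For each real $\xi_0$, the data $(\ell-\ell(T_0,\xi_0),y_0,\vartheta)$ are holomorphic and uniformly bounded on the complex ball of radius $r_0/4$ about $\xi_0$. The Cauchy--Kovalevskaya theorem gives a uniformly bounded holomorphic solution on a complex neighborhood of $(0,\xi_0)$ of fixed size. By uniqueness these solutions patch together. For large $T_0$ they cover the time interval $[0,1/T_0]$, and $|\varpi'_*(t)-\varpi'(T_0)|\le C/T_0$. The triangle inequality completes the proof.
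\end{proof}

\subsection{Relaxation of the leaves}

Fix a real $\xi$, and put $F=F_0(\cdot,\xi)$, $s=\eps\rho_0(\xi)\tau(t)$ and $\psi=\phi-M_\phi$. Since $|G-1|\le1/T_0$, we have $\frac12\le\lambda_{\rm ref}/\lambda\le2$. In particular $s\simeq s_\xi(t)$, and $s\to\infty$ as $t\to\infty$. By \eqref{eq:mom}, $\Delta_\xi=(1+O(1/T_0))\psi$.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(i) and Theorem~\ref{thm:main}(ii)]
\emph{Step 1: an integral inequality.} Since $P_F\psi=0$,
\[
\partial_t\psi=\nu\big[B(M_F,\psi)-P_F\psi+Q(\phi-M_F,\psi)+Q(\psi,M_\phi-M_F)\big]+t^{-2}w,
\]
where $w=z\cdot\nabla_0\phi-\M'(\mm[\phi])\mm[z\cdot\nabla_0\phi]$ is bounded in $X_q$. By Proposition~\ref{prop:flow}(iii) and \eqref{eq:close}, the two terms with $Q$ are a small perturbation from $Y_q$ to $Y^*_q$ when $s\ge S_0$ and $T_0$ is large. Here $S_0$ is a fixed constant.

Let $L\ge1$ and $\mu=\delta L^{\gamma+2}$. Multiplication by $\mu\mathbf 1_{\jap z\le L}$ has norm at most $\delta$ from $Y_q$ to $Y_q^*$, so it is another small perturbation if $\delta$ is small. On the other hand, $\|\mathbf 1_{\jap z>L}\psi\|_{X_q}\le Ce^{-qL^2}$, because $\psi$ is bounded in $X_{2q}$. Applying Lemma~\ref{lem:stable} to $e^{\mu s}\psi$ from $s=S_0$ on, we obtain
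\begin{equation}\label{eq:decay}
\|\psi(t)\|_{X_q}\le C\Big(e^{-\mu s}+e^{-qL^2}+\int_{T_0}^te^{-\mu(s(t)-s(t'))}\,t'^{-2}\dd t'\Big).
\end{equation}
This is trivial for $s\le S_0$, so it holds for all $t\ge T_0$.

\emph{Step 2: the case $\gamma=-2$.} Here $\mu=\delta$, and we let $L\to\infty$. For small $\eps$ we have $e^{\mu s(t')}\le(t'/T_0)^{1/2}$. So \eqref{eq:decay} gives $\|\psi\|_{X_q}\le Ce^{-\delta s}$.

\emph{Step 3: the case $\gamma<-2$.} Let $k=|\gamma|-2$, so that $\tau=(t^k-T_0^k)/k$. For $t'\le t/2$ we have $s(t')\le2^{-k}s(t)$. For $t'\ge t/2$ we have $t'^{-2}\dd t'\le C\varrho(t)\dd s(t')$. Hence the integral in \eqref{eq:decay} is at most $e^{-c\mu s}+C\varrho/\mu$. For $s\ge1$ take
\[
L^2=\min\big\{s^{2/|\gamma|},\ q^{-1}\log(e+1/\varrho)\big\}.
\]
Then $\mu s\ge\delta s^{2/|\gamma|}$, $e^{-qL^2}\le e^{-qs^{2/|\gamma|}}+\varrho$, and $1/\mu\le C(\log(e+1/\varrho))^{k/2}$. For $s\le1$ the function $\psi$ is simply bounded. This proves Theorem~\ref{thm:rate}(i).

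Finally, $\varrho\,s_\xi=t^{1+\gamma}\tau\le1/(kt)$. So for all $\gamma\in[-3,-2]$ and all $\varkappa<1$,
\begin{equation}\label{eq:poly}
\|\psi(t)\|_{X_q}\le C_\varkappa(1+s)^{-\varkappa}.
\end{equation}
The case $\varkappa=\frac12$ is Theorem~\ref{thm:main}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iv)]
We have $s_\xi(t)\le C\eps\jap\xi^{-p}\tau(t)$, which gives the first two claims. By \eqref{eq:bg}, $Q(\Phi,\Phi)$ is bounded in $X_q$, so $\|\Phi-F\|_{X_q}\le Cs$. With \eqref{eq:close} and \eqref{eq:mom} we get
\begin{equation}\label{eq:slow}
\|\phi-F\|_{X_q}+\|\Delta_\xi(t)-(F-M_F)\|_{X_q}\le C\,(s+1/T_0).
\end{equation}
For the third claim, fix $t$ and take $|\xi|$ so large that $Cs\le d_0/4$. For the last one, take $t=T_0$.
\end{proof}

\subsection{Scattering}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(ii)]
The convergence of the parameters was shown above. The bound on $\|g_{\rm sc}-f_0\|_{L^1}$ follows from the definition of $d_1(v)$. The limits of $\ell,y_0,\theta$ are Lipschitz in $\xi$, so
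\[
\int\big|M_H(t,\xi,z)-g_{\rm sc}(z,\xi-z/t)\big|\dd z\le C\eps\rho_0(\xi)/t .
\]
The change of variables $(y,v)=(z,\xi-z/t)$ preserves volume. Therefore
\[
\|g(t)-g_{\rm sc}\|_{L^1}=\eps\int\rho_0(\xi)\,I(t,\xi)\dd\xi,\qquad I(t,\xi)\ge0,\qquad\big|I(t,\xi)-\|\psi\|_{L^1}\big|\le C/t .
\]
Use \eqref{eq:poly} with $1-3/p<\varkappa<1$, and split the integral at $\jap\xi^p=1+\eps\tau$. This gives
\[
\int\jap\xi^{-p}\big(1+\eps\tau\jap\xi^{-p}\big)^{-\varkappa}\dd\xi\le C(1+\eps\tau)^{-(p-3)/p}.
\]
Since $1+\eps\tau\le t$, the upper bound follows.

For the lower bound, $M_\phi$ is a Maxwellian, so \eqref{eq:slow} gives $I\ge d_1-C(s+1/T_0)$. If $T_0\ge C/d_1$, then $I\ge d_1/2$ on the set $\{\jap\xi^p\ge C\eps\tau/d_1\}$. As $d_1\le1$, the integral of $\rho_0$ over this set is at least $c\,d_1^{1-3/p}(1+\eps\tau)^{-(p-3)/p}$.
\end{proof}

\end{document}
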